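\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An elementary proof of the Godoy--Salvai theorem on the polar
factorization of conformal and projective maps of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Godoy and Salvai proved that the Brenier--McCann polar factorization of a
conformal map of $S^n$ is its Cartan decomposition. They also proved that for a
projective map it is the matrix polar decomposition $PO$ exactly when $P$ has at
most two distinct eigenvalues. We prove both results, in every dimension, by
one-variable calculus. All the optimal cases follow from one pointwise
inequality. When $P$ has three distinct eigenvalues, we construct a cheaper
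transport by permuting small caps along the triangle formed by three
eigenvectors.
\end{abstract}

\section{Introduction}

Let $n\ge1$. Let $\mu$ and $d$ be the volume measure and the geodesic distance
of the unit sphere $S^n\subset\R^{n+1}$, and put $c=d^2/2$. The cost of a Borel
map $T:S^n\to S^n$ is
\[
C(T)=\int c(x,Tx)\,d\mu(x).
\]
The map $T$ is \emph{optimal} if $C(T)\le C(R)$ for every Borel map $R$ with
$R_\#\mu=T_\#\mu$. By a theorem of McCann \cite{Mc}, extending Brenier
\cite{Br}, every diffeomorphism $S$ of $S^n$ factors, uniquely almost
everywhere, as an optimal map composed on the right with a $\mu$-preserving map.
This is the \emph{Brenier--McCann factorization} of $S$.

Conformal and projective maps also have an \emph{algebraic factorization}
$S=T\circ O$ with $O\in SO(n+1)$.
\begin{itemize}
\item A conformal map is given by a matrix $A\in O_o(1,n+1)$ through the rule
$A(1,x)\in\R\,(1,Sx)$. The Cartan decomposition of $A$ is
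\[
A=\exp(X_v)\begin{pmatrix}1&0\\0&O\end{pmatrix},\qquad
X_v=\begin{pmatrix}0&v^t\\v&0\end{pmatrix},\quad v\in\R^{n+1},
\]
and $T$ is the conformal map given by $\exp(X_v)$.
\item A projective map is $Sx=Ax/|Ax|$ with $A\in GL_+(n+1)$. The polar
decomposition is $A=PO$ with $P$ symmetric and positive definite, and
$Tx=Px/|Px|$.
\end{itemize}

\begin{theorem}[Godoy--Salvai {\cite[Theorems 1 and 2]{GS}}]
For a conformal map of $S^n$, the Brenier--McCann factorization coincides with
the algebraic one. For a projective map, they coincide if and only if $P$ has at
most two distinct eigenvalues.
\end{theorem}

Since $O$ preserves $\mu$, \emph{the two factorizations coincide if and only if
$T$ is optimal}. McCann's theorem serves only to state the result and to make
this reformulation. Sections~\ref{yes} and~\ref{no} decide whether $T$ is optimal
directly from the definition.

\subsection*{Previous proofs}

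The only proof of the whole theorem that I know is the original one \cite{GS}.
For optimality, it starts from Cordero-Erausquin's description of optimal maps on
tori \cite{CE}. It builds a potential $\phi$ on $S^n$ and proves
$\phi^{cc}=\phi$ by locating the maximizers in the $c$-transform and reducing to
a circle. It then integrates the conformal flow, and passes to projective maps by
a double covering. For non-optimality, it uses the fact, taken from Kim, McCann
and Warren \cite{KMW}, that the graph of an optimal map is Lagrangian for a
symplectic form determined by $c$. It computes that form and $dT$ in adapted
frames, and shows that the resulting matrix is not symmetric.

Optimal maps that are symmetric about an axis, as $T$ is in the conformal case,
also appear in the work of Sei \cite{Sei} and of Hallin, Liu and Verdebout
\cite{HLV}. The shortest argument I know for maps of this kind is Takatsu's
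\cite{Ta}, written for uniform measures on annuli. She bounds distances below by
differences of latitude. She then cites the theory of transport on the line and
the theorem that cyclical monotonicity implies optimality. Her argument does not
address the non-optimal case. Nguyen \cite{Ng} recently proved that the maps
$Ax/|Ax|$ are optimal for the Gromov--Wasserstein problem, which has a different
cost functional.

\subsection*{What is new}

The contribution is the proof, and chiefly the proof of non-optimality in
Section~\ref{no}. It looks at $T$ only along three quarter circles, and it comes
down to the fact that $(a-\lambda)(\lambda'-a)$ increases when the interval
$[\lambda,\lambda']$ around $a$ is enlarged. It needs no symplectic form, no
frames, no second derivatives of the cost and no derivative of $T$. It produces a
cheaper map, so no structure theorem for optimal maps is needed either.

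Section~\ref{yes} treats the conformal case and the two-eigenvalue case together.
It uses the comparison with latitudes, as in \cite{Ta}, but replaces the cited
transport theorems by one explicit inequality. The torus theorem, the
$c$-transforms, the flow and the covering lemma of \cite{GS} are not needed.

Two classical ideas are used, and the instances we need are proved in full. The
lemma in Section~\ref{yes} is the easy half of Kantorovich duality, with the
usual potential of an increasing map of an interval. Step~2 of Section~\ref{no}
is the cyclical monotonicity argument; see Rockafellar \cite{Ro} and Gangbo and
McCann \cite{GM}. The integral in Step~1 is an integrated form of the Lagrangian
obstruction of \cite{GS}. The simplification comes from choosing a loop on which
its sign is evident.

\section{The optimal cases}\label{yes}

\begin{lemma}
Let $\theta:S^n\to[0,L]$ be $1$-Lipschitz, and let $h$ be an increasing
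homeomorphism of $[0,L]$. A Borel map $T:S^n\to S^n$ is optimal if, for all $x$,
\begin{equation}\label{hyp}
\theta(Tx)=h(\theta(x))\qquad\text{and}\qquad d(x,Tx)=|\theta(Tx)-\theta(x)|.
\end{equation}
\end{lemma}

\begin{proof}
Put $G(t)=\int_0^t\bigl(r-h^{-1}(r)\bigr)\,dr$. For fixed $s\in[0,L]$, the
function $t\mapsto\frac12(t-s)^2-G(t)$ has derivative $h^{-1}(t)-s$, so it is
least at $t=h(s)$. Hence, for all $x,y$,
\[
c(x,y)-G(\theta(y))\ \ge\ \tfrac12\bigl(\theta(y)-\theta(x)\bigr)^2-G(\theta(y))
\ \ge\ c(x,Tx)-G(\theta(Tx)).
\]
If $R_\#\mu=T_\#\mu$, put $y=Rx$ and integrate. The terms containing $G$ cancel,
leaving $C(R)\ge C(T)$.
\end{proof}

In both cases below we write $x=\cos\theta\,u+\sin\theta\,w$, with $u,w$
orthonormal and $0\le\theta\le L\le\pi$. The angle $\theta=\theta(x)$ is the
distance from $x$ to a fixed set, so it is $1$-Lipschitz. We show that
\begin{equation}\label{slide}
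Tx=\cos h(\theta)\,u+\sin h(\theta)\,w
\end{equation}
for an increasing homeomorphism $h$ of $[0,L]$. This gives \eqref{hyp}, because
$\ip{x}{Tx}=\cos(h(\theta)-\theta)$. So $T$ is optimal.

\medskip\noindent\textbf{Projective maps with at most two eigenvalues.}
If $P$ is scalar, then $T$ is the identity. Otherwise $P$ has eigenspaces $E$ and
$E^\perp$, with eigenvalues $\lambda,\lambda'>0$. Take $u\in E$, $w\in E^\perp$
and $\theta=d(x,E\cap S^n)\in[0,\pi/2]$. Then
$Px=\lambda\cos\theta\,u+\lambda'\sin\theta\,w$. So \eqref{slide} holds, where
$h$ fixes $0$ and $\pi/2$ and
\[
\tan h(\theta)=\frac{\lambda'}{\lambda}\tan\theta .
\]

\noindent\textbf{Conformal maps.}
Write $v=\tau u$ with $|u|=1$, and take $\theta=d(x,u)\in[0,\pi]$. With
$(p,q)=(\cos\frac\theta2,\sin\frac\theta2)$ we have
\[
(1,x)=p^2\,(1,u)+q^2\,(1,-u)+2pq\,(0,w).
\]
The three vectors on the right are eigenvectors of $X_v$, with eigenvalues
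$\tau,-\tau,0$. Applying $\exp(X_v)$ therefore replaces $(p,q)$ by
$(e^{\tau/2}p,\,e^{-\tau/2}q)$. So \eqref{slide} holds, where $h$ fixes $0$ and
$\pi$ and
\[
\tan\frac{h(\theta)}2=e^{-\tau}\tan\frac\theta2 .
\]

\section{Three eigenvalues: a cheaper map}\label{no}

Let $Tx=Px/|Px|$, and let $e_1,e_2,e_3$ be unit eigenvectors of $P$ with
eigenvalues $\lambda_1<\lambda_2<\lambda_3$. Let $\gamma:[0,3]\to S^n$ run at
constant speed around the triangle of quarter circles
\[
e_1\to e_2\to e_3\to e_1 .
\]
Put $g(s,t)=c\bigl(\gamma(s),T\gamma(t)\bigr)
=F\bigl(\ip{\gamma(s)}{T\gamma(t)}\bigr)$, where $F=\frac12\arccos^2$. The inner
product lies in $[0,1]$, since both vectors are nonnegative combinations of
$e_1,e_2,e_3$. On $[0,1]$ the function $F$ is $C^1$, with
$F'(\cos r)=-r/\sin r$. (At $r=0$, read $r/\sin r$ and $r\cot r$ as $1$.) Thus
the derivative $\partial_1g$ in the first variable is continuous on each of the
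squares $[0,1]^2$, $[1,2]^2$, $[2,3]^2$, taken separately.

\medskip\noindent\textbf{Step 1: the integral $I=\int_0^3\partial_1g(t,t)\,dt$
is negative.}
Along the curve, put $a=\ip{P\gamma}{\gamma}>0$ and $\delta=d(\gamma,T\gamma)$.
Then $a=|P\gamma|\cos\delta$, so $0\le\delta<\pi/2$. Since
$a'=2\ip{\gamma'}{P\gamma}$,
\begin{equation}\label{deriv}
\partial_1g(t,t)=-\frac{\delta}{\sin\delta}\,\frac{\ip{\gamma'}{P\gamma}}{|P\gamma|}
=-k(\delta)\,\frac{a'}{2a},\qquad\text{where } k(r)=r\cot r .
\end{equation}
The function $k$ is strictly decreasing on $[0,\pi/2)$, because
$k'(r)\sin^2r=\sin r\cos r-r<0$ for $r>0$.

On the side joining $e_i$ and $e_j$, with $i<j$, the quantity $a$ moves strictly
monotonically between $\lambda_i$ and $\lambda_j$. On that side
$(P-\lambda_i)\gamma$ is orthogonal to $(P-\lambda_j)\gamma$, which says that
$|P\gamma|^2=(\lambda_i+\lambda_j)a-\lambda_i\lambda_j$. Hence
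\begin{equation}\label{side}
a^2\tan^2\delta=|P\gamma|^2-a^2=(a-\lambda_i)(\lambda_j-a).
\end{equation}

Each value $a\in(\lambda_1,\lambda_3)$ is taken once on the way up,
$e_1\to e_2\to e_3$, and once on the way down, $e_3\to e_1$. Call the
corresponding displacements $\delta_\uparrow(a)$ and $\delta_\downarrow(a)$. On
the way up, the interval $[\lambda_i,\lambda_j]$ in \eqref{side} is
$[\lambda_1,\lambda_2]$ or $[\lambda_2,\lambda_3]$. On the way down it is the
larger interval $[\lambda_1,\lambda_3]$. Therefore
$\delta_\downarrow(a)>\delta_\uparrow(a)$. Integrating \eqref{deriv} with $a$ as
the variable on each side gives
\[
I=\int_{\lambda_1}^{\lambda_3}
\Bigl(k\bigl(\delta_\downarrow(a)\bigr)-k\bigl(\delta_\uparrow(a)\bigr)\Bigr)
\frac{da}{2a}<0 .
\]

\noindent\textbf{Step 2: permuting caps lowers the cost.}
For an integer $N\ge1$ and $0\le m\le3N$, put $t_m=m/N$ and $x_m=\gamma(t_m)$.
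These points are distinct, except that $x_{3N}=x_0$. By the uniform continuity of
$\partial_1g$ on the three squares,
\[
\Delta_N:=\sum_{m=0}^{3N-1}\bigl[c(x_{m+1},Tx_m)-c(x_m,Tx_m)\bigr]
=\sum_{m=0}^{3N-1}\int_{t_m}^{t_{m+1}}\partial_1g(s,t_m)\,ds
\ \longrightarrow\ I
\]
as $N\to\infty$. Fix $N$ with $\Delta_N<0$.

Let $B_m$ be the spherical cap with center $x_m$ and radius $\varepsilon$, small
enough that $B_0,\dots,B_{3N-1}$ are disjoint. Let $U$ carry each $B_{m+1}$ onto
$B_m$ by a rotation and fix all other points. Then $U$ preserves $\mu$, so
$(T\circ U)_\#\mu=T_\#\mu$. The caps have equal volume, and $c$ and $T$ are
continuous, so
\[
\lim_{\varepsilon\to0}\frac{C(T\circ U)-C(T)}{\mu(B_0)}=\Delta_N<0 .
\]
Thus $T\circ U$ is cheaper than $T$ for small $\varepsilon$, and $T$ is not
optimal. This completes the proof of the theorem. \qed

\section{Two remarks}

Neither remark is needed for the proof.

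\medskip\noindent\textbf{Other measures.}
Section~\ref{yes} uses nothing about $\mu$ except that it is finite. The maps
treated there are therefore optimal for every finite Borel source measure.

\medskip\noindent\textbf{Other costs.}
For a cost $F(\ip xy)$, the weight in \eqref{deriv} is
$k(r)=-F'(\cos r)\cos r$. For $\frac12|x-y|^2=1-\ip xy$ it is $\cos r$, which is
again strictly decreasing, so Section~\ref{no} applies unchanged. The weight is
constant for the cost $-\log\ip xy$ (taken to be $+\infty$ when $\ip xy\le0$),
which Oliker \cite{Ol} used for Aleksandrov's curvature problem. For that cost
$Tx=Px/|Px|$ is optimal for every $P$. Indeed, the Cauchy--Schwarz inequality
gives
\[
-\log\ip xy\ \ge\ -\tfrac12\log\ip{Px}{x}-\tfrac12\log\ip{P^{-1}y}{y},
\]
with equality at $y=Tx$, and one integrates as in the lemma.

\begin{thebibliography}{99}

\bibitem{Br} Y. Brenier, Polar factorization and monotone rearrangement of
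vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.

\bibitem{CE} D. Cordero-Erausquin, Sur le transport de mesures p\'eriodiques,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 329 (1999), 199--202.

\bibitem{GM} W. Gangbo and R. J. McCann, The geometry of optimal transportation,
\emph{Acta Math.} 177 (1996), 113--161.

\bibitem{GS} Y. Godoy and M. Salvai, Polar factorization of conformal and
projective maps of the sphere in the sense of optimal mass transport,
arXiv:1704.05771 (2017).

\bibitem{HLV} M. Hallin, H. Liu and T. Verdebout, Nonparametric
measure-transportation-based methods for directional data, arXiv:2212.10345
(2022).

\bibitem{KMW} Y.-H. Kim, R. J. McCann and M. Warren, Pseudo-Riemannian geometry
calibrates optimal transportation, \emph{Math. Res. Lett.} 17 (2010),
1183--1197.

\bibitem{Mc} R. J. McCann, Polar factorization of maps on Riemannian manifolds,
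\emph{Geom. Funct. Anal.} 11 (2001), 589--608.

\bibitem{Ng} T. T. Nguyen, Global optimality of normalized linear maps between
geodesic spheres, arXiv:2612.14301 (2026).

\bibitem{Ol} V. Oliker, Embedding $S^n$ into $\R^{n+1}$ with given integral Gauss
curvature and optimal mass transport on $S^n$, \emph{Adv. Math.} 213 (2007),
600--620.

\bibitem{Ro} R. T. Rockafellar, Characterization of the subdifferentials of
convex functions, \emph{Pacific J. Math.} 17 (1966), 497--510.

\bibitem{Sei} T. Sei, A Jacobian inequality for gradient maps on the sphere and
its application to directional statistics, arXiv:0906.0874 (2009).

\bibitem{Ta} A. Takatsu, An example of an optimal transport map on a sphere,
arXiv:2608.15021 (2026).

\end{thebibliography}

\end{document}
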